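\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\PP{{\mathbb P}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sS{{\mathscr S}}
\def\fg{{\mathfrak g}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Wr{\operatorname{Wr}}
\def\rk{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{The Brill-Noether theory of flag curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the Eisenbud-Harris degeneration to a rational curve with
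elliptic tails proves in characteristic $p$. Every such curve is a limit of
smooth $p$-sheeted covers of the line, and the largest dimension of $W^r_d$
on a smoothing is exactly its dimension on a general $p$-sheeted cover. We
also study linear series on $\PP^1$ with ramification imposed at any number
of arbitrary points. Under a condition on each ramification sequence
separately, and with no restriction on the degree or rank, we give a
nonemptiness criterion and a stratification with explicit dimensions,
inseparable series included.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic $0$, much of Brill-Noether theory rests on a result of
Eisenbud and Harris \cite{eh83}: ramification conditions at any distinct
points of $\PP^1$ cut out a space of linear series of the expected
dimension. Their theory of limit linear series \cite{eh86} carries this over
to general curves by means of {\bf flag curves}, obtained by attaching $g$
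smooth elliptic tails to $\PP^1$ at distinct points. In characteristic $p$
the result on $\PP^1$ is false, since the Frobenius map is ramified
everywhere. Osserman \cite{os11} showed that the difficulty can be avoided,
for ramification at two points, by using chains of elliptic curves. For more
points he treated separable pencils \cite{os05,os06}; separable series of
higher rank are studied by Challenor \cite{ch}.

In this note we keep the inseparable series, and find the form which the
statements on flag curves and on $\PP^1$ take in characteristic $p$. The
answer involves the invariant introduced by Pflueger \cite{pf} for curves of
fixed gonality. With $\rho(g,r,d)=g-(r+1)(g-d+r)$, and $g-d+r>0$, it is
$$\rho_p(g,r,d):=\max_{0\le \ell\le \min(r,\,g-d+r-1)}
\bigl(\rho(g,r-\ell,d)-\ell p\bigr).$$
By work of Pflueger and of Jensen and Ranganathan \cite{jr}, this is the
dimension of $W^r_d$ on a general complex curve of gonality $p$.

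Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and a space of negative dimension is empty. A {\bf smoothing} of a stable
curve $X$ over $k$ is a smooth curve which is the generic fiber of a stable
family with special fiber $X$, over a DVR with residue field $k$. It may have
characteristic $p$ or $0$. Our main result is the following.

\begin{thm}\label{thm:flag}
Let $X$ be any flag curve of genus $g\ge3$ over $k$, and let $r,d\ge0$ satisfy
$g-d+r>0$.
\begin{enumerate}
\item[(i)] Every smoothing $C$ of $X$ has $\dim W^r_d(C)\le\rho_p(g,r,d)$.
\item[(ii)] There are smoothings of $X$, both in characteristic $p$ and in
characteristic $0$, which admit a separable map of degree $p$ to $\PP^1$. For
any of them, $\dim W^r_d(C)=\rho_p(g,r,d)$.
\item[(iii)] There is an Eisenbud-Harris limit $\fg^r_d$ on $X$ if and only
if $\rho_p(g,r,d)\ge0$.
\end{enumerate}
\end{thm}

Thus the failure of the Eisenbud-Harris argument cannot be repaired by a finer
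notion of limit series: whenever a flag curve has a limit $\fg^r_d$, it is a
limit of smooth curves with a $\fg^r_d$.

\begin{cor}\label{cor:flag}
Let $X$ be as above. The least geometric gonality of a smoothing of $X$ is
$\min(p,\lfloor (g+3)/2\rfloor)$. If $r\ge1$, $d\le g-1$ and
$\rho(g,r,d)=-1$, then $X$ lies in the closure over $\mathbb Z$ of the
Brill-Noether locus of curves with a $\fg^r_d$ if and only if
$p\le g-d+2r-1$.
\end{cor}

We turn to $\PP^1$. A ramification sequence $\alpha_0\le\dots\le\alpha_r$
corresponds to the vanishing sequence $a_j=\alpha_j+j$. Imposed base points
may be removed by lowering the degree, so we only consider sequences with
$\alpha_0=0$.

\begin{defn}
A ramification sequence $\alpha$ is {\bf narrow} if $\alpha_0=0$ and
$a_h\le p$, where $h$ is the least index with $\alpha_h=\alpha_r$.
\end{defn}

Every sequence with $\alpha_0=0$ and $a_r\le p$ is narrow. So is the
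{\bf cusp} $(0,1,\dots,1)$, for all $r\geq 1$ and all $p$.

Let $F:\PP^1\to\PP^1$ be the $k$-morphism $z\mapsto z^p$, and set
$\sF=F_*\sO(d)$. A $\fg^r_d$ on $\PP^1$ is a subspace $V\subseteq H^0(\sF)$, so
it generates a subsheaf $\sE_V\subseteq\sF$. Let $Q_{m,e}$ be the Quot scheme
of subsheaves of $\sF$ of rank $m$ and degree $e$, and let $\sS$ be the
restriction of the universal subsheaf to $Q_{m,e}\times\{\text{point}\}$. For
$m\le r+1$, put
$$\sigma_{\alpha}:=
\det\bigl(c_{\alpha_{m-i}+j-i}(-\sS)\bigr)_{1\le i,j\le m}\in A^*(Q_{m,e}).$$

\begin{thm}\label{thm:line}
Let $P_1,\dots,P_n$ be any distinct points of $\PP^1$ over $k$, let
$\alpha^1,\dots,\alpha^n$ be narrow sequences, and let $G$ be the space of
$\fg^r_d$s with ramification at least $\alpha^i$ at $P_i$ for every $i$.
\begin{enumerate}
\item[(i)] The locally closed subset $G_{m,e}\subseteq G$ on which $\sE_V$ has
rank $m$ and degree $e$ is either empty or pure of dimension
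$$m(d+1-m)-pe-\sum_{i=1}^n\sum_{j=0}^{m-1}\alpha^i_j+(r+1)(e+m-r-1).$$
\item[(ii)] The space $G$ is nonempty if and only if
$\prod_i\sigma_{\alpha^i}\ne0$ in $A^*(Q_{m,r+1-m})$ for some $m$ with
$1\le m\le\min(p,r+1)$. In particular, nonemptiness does not depend on the
positions of the $P_i$.
\end{enumerate}
\end{thm}

\begin{rems}
(i) The stratum $G_{r+1,0}$ has the classical expected dimension. If $p>d$ it
is the only stratum, $Q_{r+1,0}$ is the Grassmannian, and narrowness is
automatic. We then recover the theorem of \cite{eh83}.

(ii) Some hypothesis on the $\alpha^i$ is necessary. For odd $p$, the pencils
$\langle1,z^{p+2}+tz^p+z\rangle$ of \cite{os06} have ramification independent
of $t$, and give a curve in a stratum of expected dimension $0$. Their
vanishing sequence at infinity is $(0,p+2)$.

(iii) We do not determine the spaces of ramified series on a general curve of
positive genus with three or more marked points. Theorem \ref{thm:flag} shows
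that for small $p$ flag curves are too special to do so.
\end{rems}

The proofs use the Wronskian of the sheaf $\sE_V$ in place of the Wronskian of
$V$; the former never vanishes identically. Subsheaves of Frobenius direct
images are used in a closely related way in the theory of dormant opers, by
Joshi and Pauly \cite{jp} and by Wakabayashi \cite{wa}. For pencils, the idea
of taking linear combinations with inseparable coefficients appears in
\cite{os06}. The degree-$p$ pencil on a rational cuspidal curve is well known,
and limits the range of characteristics in the work of Aprodu, Farkas,
Papadima, Raicu and Weyman on Green's conjecture \cite{afprw}. We use the
theorem of \cite{jr} only for the lower bound in Theorem \ref{thm:flag}(ii)
and its consequences. The other parts of the argument give, as a byproduct, a
proof of Pflueger's upper bound for prime gonality which involves no tableaux.

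\section{The rational case}

We have $\sF\cong\bigoplus_{j=0}^{p-1}\sO(\lfloor(d-j)/p\rfloor)$, so the
degrees of the summands differ by at most one. Hence $\Ext^1(\sE,\sF)=0$ for
every subsheaf $\sE$, and therefore $\Ext^1(\sE,\sF/\sE)=0$. It follows that
the projective scheme $Q_{m,e}$, if nonempty, is smooth of pure dimension
$$N(m,e):=\chi(\sE^\vee\otimes\sF)-\chi(\sE^\vee\otimes\sE)=m(d+1-m)-pe.$$

We first describe a subsheaf locally. Let $P\in\PP^1$ have local coordinate
$t$, and trivialize $\sO(d)$ near $P$. The completed stalk of $\sF$ at $F(P)$
is $k[[t]]$, viewed as a module over $A=k[[t^p]]$. A subsheaf $\sE$ of rank
$m$ gives a submodule $M\subseteq k[[t]]$ of rank $m$. The set $S(M)$ of orders
of nonzero elements of $M$ is stable under adding $p$. For each residue class
modulo $p$ which meets $S(M)$, choose an element of $M$ of least order in that
class. These elements are independent over $A$, because their orders are
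distinct modulo $p$, and they generate $M$ by successive approximation. So
there are $m$ of them.

\begin{notn}
We call their orders $b_0<\dots<b_{m-1}$ the {\bf exponents} of $\sE$ at $P$,
and we write $w_P(\sE)=\sum_j(b_j-j)$. Thus $S(M)$ is the disjoint union of the
sets $b_j+p\mathbb Z_{\ge0}$.
\end{notn}

\begin{lem}\label{lem:wronskian}
For $\sE\in Q_{m,e}$ we have $\sum_P w_P(\sE)=N(m,e)$. Moreover, given distinct
points $P_i$ and integers $w_i\ge0$, the saturated subsheaves $\sE\in Q_{m,e}$
with $w_{P_i}(\sE)\ge w_i$ for all $i$ form a family of dimension at most
$N(m,e)-\sum_i w_i$.
\end{lem}

\begin{proof}
Differentiation is linear over $p$th powers. The usual Wronskian determinant,
formed from the derivatives of orders $0,\dots,m-1$, therefore gives an
$\sO$-linear map
$$\textstyle\bigwedge^m\sF\to
F_*\bigl(\sO(md)\otimes\omega^{\otimes m(m-1)/2}\bigr)=F_*\sO(m(d+1-m)).$$
Twisting by $\sO(-e)$, we obtain a linear map
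$$\Wr:H^0\bigl((\textstyle\bigwedge^m\sF)(-e)\bigr)\to H^0(\sO(N(m,e))).$$
A subsheaf $\sE\in Q_{m,e}$ determines an element of the source up to scalar,
namely $\det\sE\to\bigwedge^m\sF$. We compute its Wronskian at $P$ using the
basis above. Up to a nonzero constant, the lowest term is
$$\prod_{i<j}(b_j-b_i)\cdot t^{w_P(\sE)},$$
and the coefficient is nonzero since the $b_j$ are distinct modulo $p$. So the
Wronskian is nonzero and has divisor $\sum_P w_P(\sE)P$. This proves the first
assertion.

Let $Z$ be the closed subset of the projectivized source of $\Wr$ consisting of
the sections which satisfy the Pl\"ucker relations. At the generic point of
$\PP^1$ such a section is decomposable, so by the preceding calculation its
Wronskian is nonzero. Thus $Z$ misses the center of the linear projection
$\Wr$, and the induced map $Z\to|\sO(N(m,e))|$ is finite. A saturated subsheaf
is determined by its image in $Z$. Since the divisors containing
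$\sum_i w_iP_i$ form a space of dimension $N(m,e)-\sum_iw_i$, the second
assertion follows.
\end{proof}

Given a ramification sequence $\alpha$, extend it by $\alpha_j=\alpha_r$ for
$j>r$, and keep the notation $a_j=\alpha_j+j$. We say that a subspace
$U\subseteq k[[t]]$, of any dimension, {\bf satisfies} $\alpha$ if
\begin{equation}\label{eq:rank}
\rk\bigl(U\to k[[t]]/(t^{a_j})\bigr)\le j\qquad\text{for all }j\ge0.
\end{equation}
Equivalently, the $j$th smallest order occurring in $U$, counting from $j=0$,
is at least $a_j$. The condition passes to subspaces, and for $\dim U=r+1$ it is
the usual ramification condition. If $h$ is the least index with
$\alpha_h=\alpha_r$, then the inequalities \eqref{eq:rank} with $j>h$ follow
from the one with $j=h$.

For narrow $\alpha$ we have $a_h\le p$, so the condition depends only on the
image of $U$ in $k[[t]]/(t^p)$. Since $U$ and $A\cdot U$ have the same image,
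we obtain the following.

\begin{lem}\label{lem:narrow}
If $\alpha$ is narrow, then a $\fg^r_d$ given by $V$ has ramification at least
$\alpha$ at $P$ if and only if the completed stalk of $\sE_V$ satisfies
$\alpha$. \qed
\end{lem}

\begin{notn}
In the setting of Theorem \ref{thm:line}, and for $1\le m\le\min(p,r+1)$, let
$Q^\alpha_{m,e}\subseteq Q_{m,e}$ be the locus of subsheaves satisfying
$\alpha^i$ at $P_i$ for all $i$. Put
$|\alpha|_m=\sum_i\sum_{j<m}\alpha^i_j$.
\end{notn}

\begin{prop}\label{prop:quot}
The locus $Q^\alpha_{m,e}$ is empty or pure of dimension $N(m,e)-|\alpha|_m$.
It is nonempty if and only if $\prod_i\sigma_{\alpha^i}\ne0$ in
$A^*(Q_{m,e})$.
\end{prop}

\begin{proof}
We start with the upper bound. For $\sE\in Q^\alpha_{m,e}$, let $\bar\sE$ be
its saturation in $\sF$. Let $n_i$ be the length of $\bar\sE/\sE$ at $F(P_i)$,
let $n_0$ be its total length elsewhere, and let $b^i$ be the exponents of
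$\sE$ at $P_i$. We may divide $Q^\alpha_{m,e}$ into finitely many locally
closed pieces on which these data are constant and $\sE\mapsto\bar\sE$ is a
morphism. Fix one piece, and write $w_i=\sum_j(b^i_j-j)$.

The sheaf $\bar\sE$ has degree $e+n_0+\sum_{i\ge1} n_i$, and
$w_{P_i}(\bar\sE)=w_i-pn_i$. By Lemma \ref{lem:wronskian}, it varies in a
family of dimension at most
\begin{equation}\label{eq:sat}
N(m,e)-pn_0-\sum_iw_i.
\end{equation}
Now fix $\bar\sE$. Away from the points $F(P_i)$, the subsheaf $\sE$ is given
by a quotient of length $n_0$, and so depends on at most $mn_0\le pn_0$
parameters.

At a point $P_i$, we drop the index $i$ and write $M\subseteq\bar M$ for the
two completed stalks. For each $s\in S(\bar M)$, fix $u_s\in\bar M$ of order
$s$. Then $M$ contains a unique element of the form
$$f_j=u_{b_j}+\sum_{s\in S(\bar M)\smallsetminus S(M),\ s>b_j}c_{js}u_s,$$
and the $f_j$ generate $M$. Thus the coefficients $c_{js}$ determine $M$. As
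$M$ and $\bar M$ have the same rank, every element of
$S(\bar M)\smallsetminus S(M)$ has the form $b_{j'}-cp$ with $c\ge1$. The
number of coefficients is therefore at most
$$\delta=\sum_{j<j'}\left\lfloor\frac{b_{j'}-b_j}{p}\right\rfloor.$$
Let $\nu_j$ be the number of elements of $S(M)$ less than $b_j$, so that
$$\nu_j=j+\sum_{j'<j}\left\lfloor\frac{b_j-b_{j'}}{p}\right\rfloor\ge j.$$
Because $M$ satisfies $\alpha$, we have $b_j\ge\alpha_{\nu_j}+\nu_j$, and hence
$$w-\delta=\sum_{j<m}(b_j-\nu_j)\ge\sum_{j<m}\alpha_{\nu_j}
\ge\sum_{j<m}\alpha_j.$$
Adding the local parameters to \eqref{eq:sat}, we find that our piece has
dimension at most $N(m,e)-|\alpha|_m$.

For the remaining assertions, note that the condition at $P_i$ is a system of
rank conditions on the map from the fiber $\sE|_{F(P_i)}$ to $k[t]/(t^p)$. In
$\Hom(k^m,k[t]/(t^p))$, these conditions define a Grassmannian matrix Schubert
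variety. It is irreducible of codimension $\sum_{j<m}\alpha^i_j$, and by the
Kempf-Laksov formula \cite[\S14.3]{fu} the corresponding degeneracy class is
$\sigma_{\alpha^i}$. So $Q^\alpha_{m,e}$ is the preimage, under a section of a
vector bundle on the smooth scheme $Q_{m,e}$, of a subscheme of pure
codimension $|\alpha|_m$. Each of its components has codimension at most
$|\alpha|_m$, and by the upper bound exactly $|\alpha|_m$. The intersection
being proper, $\prod_i\sigma_{\alpha^i}$ is represented by the sum of the
components with positive multiplicities \cite[\S7.1]{fu}. On a projective
scheme, such a class vanishes only if there are no components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The $G_{m,e}$ form the flattening stratification for the cokernel of the
universal map $V\otimes\sO\to\sF$, so they are locally closed. By Lemma
\ref{lem:narrow}, $G_{m,e}$ is the space of pairs $(\sE,V)$, where
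$\sE\in Q^\alpha_{m,e}$ and $V\subseteq H^0(\sE)$ is an $(r+1)$-dimensional
subspace generating $\sE$. Such an $\sE$ has $h^1=0$ and $h^0=e+m$. Thus
$G_{m,e}$ is open in a bundle of Grassmannians $G(r+1,e+m)$ over an open subset
of $Q^\alpha_{m,e}$, and (i) follows from Proposition \ref{prop:quot}.

If $V\in G_{m,e}$, then $e\ge r+1-m$. Shrinking $\sE_V$ at a point other than
the $F(P_i)$, we obtain a point of $Q^\alpha_{m,r+1-m}$. Conversely, any
$\sE\in Q^\alpha_{m,r+1-m}$ has $h^0(\sE)\ge\chi(\sE)=r+1$, and every
$(r+1)$-dimensional subspace of $H^0(\sE)$ lies in $G$. So (ii) also follows
from Proposition \ref{prop:quot}.
\end{proof}

For cusps, the degree of the Wronskian already produces Pflueger's number.

\begin{prop}\label{prop:cusps}
Suppose that $r\ge1$ and $g-d+r>0$, and that some $\fg^r_d$ on $\PP^1$ has
ramification at least $(0,1,\dots,1)$ at $g$ distinct points. Then
$\rho_p(g,r,d)\ge0$.
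\end{prop}

\begin{proof}
Let $\sE$ be the subsheaf it generates, of rank $m$ and degree $e$. Set
$\ell=r+1-m$ and $s=g-d+r$. We have $0\le\ell\le r$ and $e\ge\ell$. By Lemma
\ref{lem:narrow}, the exponents at each of the $g$ points satisfy $b_j\ge j+1$
for $j\ge1$, so $w_P(\sE)\ge m-1$. Lemma \ref{lem:wronskian} gives
$m(d+1-m)-p\ell\ge(m-1)g$, which is the inequality
$$\phi(\ell):=\rho(g,r-\ell,d)-\ell p\ge0.$$
If $\ell\le s-1$ we are done, so suppose that $\ell\ge s$.

We cannot have $m=p$. Indeed, the exponents would then represent all residues
modulo $p$, so $w_P(\sE)$ would be divisible by $p$, and hence at least $p$ at
each of the $g$ points. This would give $p(d+1-p)-p(r+1-p)\ge pg$,
contradicting $s>0$. Thus $m\le p-1$, and we compute
$$\phi(s-1)-\phi(\ell)=(\ell-s+1)(p-m-1)\ge0.$$
Since $0\le s-1\le r$, we conclude that $\rho_p(g,r,d)\ge\phi(s-1)\ge0$.
\end{proof}

\section{The degeneration}

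We fix the following notation for the rest of the paper.

\begin{sit}\label{sit:flag}
The curve $X$ is the union of $Y=\PP^1$ and elliptic curves $E_1,\dots,E_g$
over $k$, with $g\ge3$ and with $E_i$ attached at a point $P_i$. The coordinate
$z$ on $Y$ is chosen so that the values $z_i=z(P_i)$ are finite.
\end{sit}

We need only the elementary part of the theory of \cite[\S2]{eh86}, which
holds over any DVR. A limit $\fg^r_d$ on a curve of compact type (a crude limit
series, in the terminology of \cite{eh86}) consists of a $\fg^r_d$ on each
component, called its aspect. At each node, the two vanishing sequences are
required to satisfy
\begin{equation}\label{eq:eh}
a_j+a'_{r-j}\ge d\qquad(0\le j\le r).
\end{equation}
In a family with regular total space, a $\fg^r_d$ on the generic fiber
specializes to a limit $\fg^r_d$. The line bundle of each aspect comes from the
extension which has degree $0$ on all the other components.

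Regularity can be dropped for our purposes. Resolving the total space inserts
chains of rational curves at the nodes. On such a curve the vanishing sequences
at the two nodes satisfy $a_j+a'_{r-j}\le d$. Therefore \eqref{eq:eh} continues
to hold between the aspects on the original components.

\begin{lem}\label{lem:tails}
Given a limit $\fg^r_d$ on $X$ with $r\ge1$, the aspect on $Y$ has ramification
at least $(0,1,\dots,1)$ at each $P_i$. If the line bundle of the aspect on
$E_i$ is not $\sO(dP_i)$, then the aspect on $Y$ has a base point at $P_i$.
\end{lem}

\begin{proof}
Let $a'$ be the vanishing sequence at $P_i$ on $E_i$. A line bundle of degree
$1$ on $E_i$ has a one-dimensional space of sections, so $a'_{r-1}\le d-2$.
Under the additional hypothesis we also have $a'_r\le d-1$. By \eqref{eq:eh},
these give $a_1\ge2$ and $a_0\ge1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}(i)]
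For $r=0$ both sides equal $d$, so assume $r\ge1$. Let $C$ be a smoothing over
a DVR $R$, which we may take to be complete, and suppose that $W^r_d(C)$ has
dimension $\delta\ge0$. Since $X$ is of compact type, the line bundles of
degree $d$ on $Y$ and degree $0$ on each $E_i$ form a smooth proper $R$-scheme.
Its generic fiber is $\Pic^d(C)$, and its special fiber is
$\prod_i\Pic^0(E_i)$.

The closure of $W^r_d(C)$ has special fiber of dimension $\delta$. This fiber
therefore surjects onto $\prod_{i\in I}\Pic^0(E_i)$ for some set $I$ of
$\delta$ indices. Choose a point $(\sL_i)$ in it with $\sL_i$ nontrivial for
all $i\in I$. After a finite extension of $R$, this point is the specialization
of a line bundle underlying a $\fg^r_d$ on $C$. The resulting limit series has
line bundle $\sL_i(dP_i)$ on $E_i$.

By Lemma \ref{lem:tails}, the aspect on $Y$ has a base point at $P_i$ for each
$i\in I$. Removing these, we obtain a $\fg^r_{d-\delta}$ on $\PP^1$ with at
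least cuspidal ramification at the other $g-\delta$ points. Proposition
\ref{prop:cusps} now gives
$$0\le\rho_p(g-\delta,r,d-\delta)=\rho_p(g,r,d)-\delta,$$
as required.
\end{proof}

\section{The smoothing}

It remains to construct smoothings with a pencil of degree $p$. We deform the
Frobenius map of $Y$ to the separable map $z^p-\pi^{p-1}z$. On a disc of radius
$|\pi|$ about any of the points $z_i$, this becomes the Artin-Schreier map
$w^p-w$ after translation and rescaling. The next lemma allows us to replace
the disc by a punctured elliptic curve.

\begin{lem}\label{lem:as}
Let $E$ be an ordinary elliptic curve over $k$, and let $P\in E$. There are a
function $f$ regular on $E\smallsetminus P$ and a formal coordinate $v$ at $P$
such that $f=v^{-p}-v^{-1}$.
\end{lem}

\begin{proof}
Let $u$ be a formal coordinate at $P$. The pole orders $2,\dots,p$ all occur in
$H^0(\sO(pP))$, so this space contains a function $f=u^{-p}+cu^{-1}+h$ with
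$c\in k$ and $h\in k[[u]]$. The principal part $u^{-1}$ gives a generator of
$H^1(E,\sO)$. Frobenius sends this generator to the class of $u^{-p}$, which is
$-c$ times the generator. As $E$ is ordinary, $c\ne0$. After rescaling $u$ and
$f$ we may assume that $c=-1$. By Hensel's lemma, $h=y^p-y$ for some
$y\in k[[u]]$, and we take $v^{-1}=u^{-1}+y$.
\end{proof}

\begin{prop}\label{prop:smooth}
If the $E_i$ are all ordinary, then $X$ has a smoothing over $k[[\pi]]$ with a
separable map of degree $p$ to $\PP^1$.
\end{prop}

\begin{proof}
Choose $f_i$ and $v_i$ on $(E_i,P_i)$ as in Lemma \ref{lem:as}, and put
$t_i=z-z_i$. We use the standard smoothing associated to formal coordinates at
the nodes; see \cite{hs}. Modulo each power of $\pi$, it is obtained by
patching the trivial deformation of $X\smallsetminus\{P_1,\dots,P_g\}$ to the
rings
$$k[[\pi,t_i,v_i]]/(t_iv_i-\pi).$$
The patching maps substitute $v_i=\pi/t_i$ on the branch of $Y$, and
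$t_i=\pi/v_i$ on the branch of $E_i$. The resulting formal curve algebraizes to
a stable curve $\mathcal X$ over $k[[\pi]]$ with smooth generic fiber. The point
$z=\infty$ extends to a section $\infty$ of $\mathcal X$.

Set $x_i=z_i^p-\pi^{p-1}z_i$, and consider
$$x=\begin{cases}
z^p-\pi^{p-1}z&\text{along }Y\smallsetminus\{P_1,\dots,P_g\},\\
x_i+t_i^p-\pi^{p-1}t_i&\text{at the node }P_i,\\
x_i+\pi^pf_i&\text{along }E_i\smallsetminus P_i.
\end{cases}$$
The first two expressions agree because $z^p-\pi^{p-1}z$ is additive in $z$.
The last two agree because substituting $t_i=\pi/v_i$ gives
$$t_i^p-\pi^{p-1}t_i=\pi^p(v_i^{-p}-v_i^{-1})=\pi^pf_i.$$
Thus $x$ is a section of $\sO(p\infty)$ on the formal curve, and hence on
$\mathcal X$. It has a pole of order exactly $p$ along $\infty$, so it has degree
$p$ on the generic fiber. It is separable since $dx=-\pi^{p-1}dz\ne0$ along $Y$.
\end{proof}

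\begin{rem}
Inseparable components carrying tails of positive genus are a familiar feature
of the stable reduction of covers of degree $p$; see for instance
\cite{lm,gp}, and \cite{bt} for a general lifting theorem. What matters here is
that the points $P_i$ and the ordinary curves $E_i$ can be prescribed
arbitrarily.
\end{rem}

We also use the following result, which is Theorem A of \cite{jr}. Here
$\rho_\gamma$ is defined by the same formula as $\rho_p$.

\begin{thm}[Jensen-Ranganathan]\label{thm:jr}
If $C$ is a general complex curve of genus $g$ and gonality $\gamma\ge2$, and
$g-d+r>0$, then $\dim W^r_d(C)=\rho_\gamma(g,r,d)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:flag}(ii) and (iii)]
Let $H_p$ and $H_0$ be the loci of smooth curves of genus $g$ with a separable
map of degree $p$ to $\PP^1$, over $k$ and over the fraction field of the Witt
ring $W(k)$, respectively. Both are constructible. Flag curves with ordinary
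tails are dense among all flag curves. So by Proposition \ref{prop:smooth},
every flag curve $X$ lies in the closure of $H_p$ in $\overline{\mathcal M}_g$.

Next, any separable map $f:C\to\PP^1$ over an algebraically closed field lifts
to characteristic $0$. Indeed, $T_C\to f^*T_{\PP^1}$ has torsion cokernel, so
$H^1(T_C)\to H^1(f^*T_{\PP^1})$ is surjective. At each order, the obstruction
to lifting $f$ can then be removed by changing the lift of $C$. Hence $H_p$,
and with it $X$, lies in the closure of $H_0$ over $W(k)$. By cutting these two
closures down to curves through $X$ and normalizing, we obtain smoothings of
$X$ lying in $H_p$ and in $H_0$.

Let $C$ be any smoothing with a separable map of degree $p$ to $\PP^1$. In view
of (i), we need only show that $\dim W^r_d(C)\ge\rho_p(g,r,d)$ when the latter
is nonnegative. Put $\gamma=\min(p,\lfloor(g+3)/2\rfloor)$. By the lifting just
described and the irreducibility of Hurwitz spaces in characteristic $0$, the
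curve $C$ is a specialization of the general curve of gonality $\gamma$ in
characteristic $0$. Theorem \ref{thm:jr} and semicontinuity give
$$\dim W^r_d(C)\ge\rho_\gamma(g,r,d)\ge\rho_p(g,r,d).$$
This proves (ii).

Finally, if $\rho_p(g,r,d)\ge0$, then a $\fg^r_d$ on such a smoothing
specializes to a limit $\fg^r_d$ on $X$. The converse follows from Lemma
\ref{lem:tails} and Proposition \ref{prop:cusps} when $r\ge1$, and is trivial
when $r=0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flag}]
For $d\le g-1$ we have $\rho_p(g,1,d)=\max(2d-g-2,\,d-p)$. Together with
Theorem \ref{thm:flag} and the universal bound $\lfloor(g+3)/2\rfloor$ on
gonality, this gives the first assertion. For the second, observe that
$$\rho(g,r-\ell,d)-\ell p=\rho(g,r,d)+\ell\,(g-d+2r+1-p-\ell).$$
If $\rho(g,r,d)=-1$, this is nonnegative for some $\ell$ with $0\le\ell\le r$
exactly when it is nonnegative for $\ell=1$, that is, when $p\le g-d+2r-1$.
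\end{proof}

\begin{thebibliography}{99}

\bibitem{afprw} M. Aprodu, G. Farkas, \c{S}. Papadima, C. Raicu and J. Weyman,
\emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218}
(2019), 657--720.

\bibitem{bt} U. Brezner and M. Temkin, \emph{Lifting problem for minimally wild
covers of Berkovich curves}, J. Algebraic Geom. \textbf{29} (2020), 123--166.

\bibitem{ch} J. Challenor, \emph{Positive characteristic phenomena in linear
series}, Ph.D. thesis, University of California, Davis, 2019.

\bibitem{eh83} D. Eisenbud and J. Harris, \emph{Divisors on general curves and
cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{eh86} D. Eisenbud and J. Harris, \emph{Limit linear series: basic
theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{fu} W. Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{gp} T. Gehrunger and R. Pink, \emph{Reduction of hyperelliptic curves
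in residue characteristic 2}, arXiv:2404.14214.

\bibitem{hs} D. Harbater and K. Stevenson, \emph{Patching and thickening
problems}, J. Algebra \textbf{212} (1999), 272--304.

\bibitem{jr} D. Jensen and D. Ranganathan, \emph{Brill-Noether theory for
curves of a fixed gonality}, Forum Math. Pi \textbf{9} (2021), e1;
arXiv:1701.06579.

\bibitem{jp} K. Joshi and C. Pauly, \emph{Hitchin-Mochizuki morphism, opers and
Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274}
(2015), 39--75.

\bibitem{lm} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of
curves}, Duke Math. J. \textbf{135} (2006), 569--586.

\bibitem{os05} B. Osserman, \emph{Deformations of covers, Brill-Noether theory,
and wild ramification}, Math. Res. Lett. \textbf{12} (2005), 483--491.

\bibitem{os06} B. Osserman, \emph{Rational functions with given ramification in
characteristic $p$}, Compos. Math. \textbf{142} (2006), 433--450;
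arXiv:math/0407445.

\bibitem{os11} B. Osserman, \emph{A simple characteristic-free proof of the
Brill-Noether theorem}, arXiv:1108.4967.

\bibitem{pf} N. Pflueger, \emph{Brill-Noether varieties of $k$-gonal curves},
Adv. Math. \textbf{312} (2017), 46--63.

\bibitem{wa} Y. Wakabayashi, \emph{A theory of dormant opers on pointed stable
curves}, Ast\'erisque \textbf{432} (2022); arXiv:1411.1208.

\end{thebibliography}

\end{document}
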